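# Quantum-limited measurement of both quadrature components of a spatially multi-mode beam from one far-field image, without a local oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a lens and a camera can act as a heterodyne receiver for a bright pixellised source, with no local oscillator and no second beam. For every $\varepsilon>0$ and every large $N$ we construct an array of $N$ equally bright pixels whose far-field image gives both quadrature components of all $N-1$ modes orthogonal to the mean field. The noise added to every quadrature is at most $1+\varepsilon$ times the quantum limit. The area per pixel and the number of detector bins per pixel are bounded independently of $N$. For Gaussian fluctuations, so is the required brightness per pixel.

## I. Introduction

Spatially multi-mode nonclassical light is usually analysed by homodyne detection, which needs a local oscillator matched to the modes of interest. A bright beam offers another possibility, because its own mean field can serve as the reference.

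Golubeva *et al.* [1] developed this idea for periodic arrays of phase-locked lasers or parametric oscillators observed in the far field. With one beam, their scheme gives half of the quadrature components. Their plus-minus detection gives the noise of both components, but it needs two independent, identical and symmetric sources. Both schemes are treated to first order in the fluctuations.

Other methods without a local oscillator use a second bright beam or an interferometer [2,3], a scanned resonator [4], or several settings and the assumption of a Gaussian state [5]. A simultaneous measurement of both quadratures must add one vacuum unit of noise [6]. Kramers–Kronig detection reaches this limit with intensity measurements [7], but it needs a strong local oscillator. Camera-based homodyne detection [8] also uses a local oscillator.

Without a reference, the limit is known to be attainable if the interferometer can be designed freely. Li *et al.* [9] construct an optimal measurement with $2N-1$ outcomes near a known pure state. Brady, Schulz and Wang [10] approach the limit for the total error of a classical field with a network that interferes all groups of modes of a given size. They remark that plain Fourier sampling does not achieve this robustly. Yang, Xiao and Zhu [11] obtain a constant fraction of the limit for all pure states, with $O(N)$ outcomes sampled from a projective design.

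Less is known when the only optical element is a lens. Fourier phase retrieval is often ill conditioned [12]. The recovery method of Ref. [13] uses $O(\log N)$ masks, and the local stability theorem for random supports in Ref. [14] needs at least of order $N^2$ sites for $N$ pixels.

Here we prove that one lens suffices, for a suitably arranged source that occupies a fixed fraction of the sites. As in Refs. [1,9], the mean field is known. The quantum state of the fluctuations is arbitrary, and the noise bound holds for the worst quadrature. To our knowledge, this is the first proof that a single reference-free Fourier image can approach the quantum limit with resources linear in $N$.

Below, PS stands for pixellised source, and the mean field is called the carrier.

Section II expresses the added noise through the carrier, and Sec. III applies this to simple arrays. Sections IV and V construct the PS. Section VI gives the measuring procedure and the precise form of the result.

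## II. Direct detection of the quadrature components (weighted photocurrent of an arbitrary array)

Divide the source plane into square sites of side $\ell$, labelled by $m\in\mathbb Z^2$. Let the pixel profile be confined to one site, so that its translates are orthonormal modes with annihilation operators $\hat a_m$. The pixels occupy a set $S$ of $N$ sites, and all other modes are in vacuum. We consider one temporal mode and ideal photodetectors, and write

$$
\hat a_m=\sqrt{nN}\,\alpha_m+\delta\hat a_m . \tag{1}
$$

Here $|\alpha_m|=N^{-1/2}$ on $S$ and $\alpha_m=0$ elsewhere, so $n$ is the number of carrier photons per pixel.

Put $e(x)=e^{2\pi i x}$. We identify a sequence $b$ with its Fourier series $B(\theta)=\sum_m b_m e(m\cdot\theta)$, $\theta\in[0,1)^2$, and write $\|b\|=\|B\|$ for the $L^2$ norm. The series of $\alpha_m$ and $\hat a_m$ are $A(\theta)$ and $\hat a(\theta)$. Let $P$ project onto the sequences supported in $S$, and let $\mathcal H$ be the space of such sequences orthogonal to $\alpha$.

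The two quadrature components of a mode $b$ are $\hat X(b)$ and $\hat X(ib)$, where

$$
\hat X(b)=\sum_m\left(\bar b_m\,\delta\hat a_m+b_m\,\delta\hat a_m^\dagger\right). \tag{2}
$$

Their vacuum variance is $\|b\|^2$.

To a point of the focal plane with transverse wave vector $Q$ we assign $\theta=-\ell Q/2\pi \bmod 1$. We add the photocounts with a bounded real weight $w(\theta)$. Multiplication by $w$ is a superposition of lattice translations, so it preserves the span of the site modes and its orthogonal complement. The complement is in vacuum and gives no counts. The weighted count is therefore $\int w\,\hat a^\dagger\hat a\,d\theta$.

Subtracting the constant $nN\int w|A|^2d\theta$ and dividing by $\sqrt{nN}$ gives exactly

$$
\hat O[w]=\hat X(wA)+\frac{\hat G[w]}{\sqrt{nN}},\qquad 
\hat G[w]=\int w\,\delta\hat a^\dagger\,\delta\hat a\,d\theta . \tag{3}
$$

All these observables commute, since they are computed from the same image.

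We say that $w$ selects the quadrature $b$ if $P(wA)=b$. Then $\hat X(wA)$ is $\hat X(b)$ plus independent vacuum noise from the empty sites, with variance

$$
\Delta(b)=\|wA\|^2-\|b\|^2 . \tag{4}
$$

This noise is governed by the forms

$$
\mathcal E_\tau(b)=\int\frac{2\,(\operatorname{Re}\bar AB)^2}{|A|^2+\tau}\,d\theta,\qquad \tau\ge0 . \tag{5}
$$

Up to a factor, $\mathcal E_0$ is the Fisher information of the image. It obeys the known pairing relation $\mathcal E_0(b)+\mathcal E_0(ib)=2\|b\|^2$ [10,11].

If $w$ selects a unit vector $b$, then $1=\int w\operatorname{Re}(\bar AB)\,d\theta\le\|wA\|\sqrt{\mathcal E_0(b)/2}$. Hence

$$
\Delta(b)\ge\frac{2}{\mathcal E_0(b)}-1,\qquad \Delta(b)\,\Delta(ib)\ge1 . \tag{6}
$$

The second inequality is the Arthurs–Kelly limit [6]. Ideal heterodyne detection has $\Delta=1$ for every unit $b$.

The weight $w=1$ selects the amplitude quadrature of the carrier without added noise. Its phase quadrature is the global phase, which cannot be observed without an external reference. The task is thus to achieve $\Delta\approx1$ for all unit vectors of $\mathcal H$.

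## III. Weighted detection for periodic arrays and for three pixels

For the symmetric in-phase arrays of Ref. [1], $A$ is real and $\mathcal E_0(b)=2\|\operatorname{Re}B\|^2$. This vanishes whenever $b_{-m}=-\bar b_m$. So $N$ of the $2N$ quadratures leave no trace in the linearised photocurrent, whatever weights are used.

For an even mode, plus-minus detection measures $\hat X_1+\hat X_2$ and $\hat Y_1-\hat Y_2$, with the quadratures of each source referred to its own carrier. For independent identical sources this gives the two variances, while the covariance of $\hat X$ and $\hat Y$ cancels.

Spreading the far field by changing the phases does not help. Take a filled $L\times L$ array with arbitrary phases, with $\ell$ equal to its period. Put $\gamma=\int|A|^2e(\theta_1)\,d\theta$ and write $e(\theta_1)-\gamma=\varphi_1+i\varphi_2$ with real $\varphi_j$. A shift by one site moves the fraction $1/L$ of the carrier out of $S$, so

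$$
\sum_j\|\varphi_jA\|^2=1-|\gamma|^2,\qquad \sum_j\|(1-P)\varphi_jA\|^2=\frac1L .
$$

For some $j$, the unit vector $V=i\varphi_jA/\|\varphi_jA\|$ therefore satisfies $1-\|PV\|^2\le[L(1-|\gamma|^2)]^{-1}$. The vector $b=PV$ lies in $\mathcal H$. Since $\operatorname{Re}\bar AV=0$,

$$
\mathcal E_0(b)=\mathcal E_0(b-\|b\|^2V)\le2\|b\|^2(1-\|b\|^2).
$$

By (6), some normalised quadrature has

$$
\Delta\ge L(1-|\gamma|^2)-1 . \tag{7}
$$

The cause is a translation that maps the array almost into itself.

A small asymmetric array does much better. Take three in-phase pixels at $(0,0)$, $(1,0)$ and $(0,1)$. Then $\mathcal E_0(b)=\|b\|^2+\operatorname{Re}\,b^THb$, where $H_{mm'}=\int(\bar A/A)\,e((m+m')\cdot\theta)\,d\theta$. This matrix is invariant under permutations of the pixels and has row sums $1$.

Its diagonal entry is the mean of $(1+\bar W)/(1+W)$, with $W=e(\theta_1)+e(\theta_2)$. Averaging over the phase of $W$ gives $\max(0,1-|W|^2)$, whose mean is $\sqrt3/\pi-1/3$. On unit vectors of $\mathcal H$, the minimum of $\mathcal E_0$ is therefore $3\sqrt3/2\pi$. The corresponding noise in (6) is about $1.42$, and the weights of Sec. VI approach it.

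We now construct arbitrarily large arrays, of fixed density, for which the noise is close to $1$.

## IV. Pixellised source: a sheet of chirped columns

The building block is a sheet with the amplitudes

$$
\frac{s_x}{L}\,e(-xy/L),\qquad 0\le x,y<L,\qquad s_x=\pm1 . \tag{8}
$$

Column $x$ radiates mainly near $\theta_2=x/L$. Fix integers $q\ge1$ and $p\ge2$, and sort the columns into at most $2qp^2$ classes by the label

$$
c(x)=\left(x \bmod 2q,\ \lfloor px/L\rfloor,\ \lfloor p\{x^2/L\}\rfloor\right),
$$

where the braces denote the fractional part. Let $\|\cdot\|_{\mathbb T}$ be the distance to the nearest integer. Distinct columns $x,x'$ of one class obey

$$
2q\le|x-x'|<\frac Lp,\qquad \left\|\frac{x'^2-x^2}{L}\right\|_{\mathbb T}<\frac1p . \tag{9}
$$

Let $\mathbf e_c$ be orthonormal vectors. The far fields of the classes are the components $U_c$ of

$$
\mathbf U(\theta)=\sum_x s_x\,e(x\theta_1)\,D(\theta_2-x/L)\,\mathbf e_{c(x)},\qquad 
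D(\omega)=\frac1L\sum_{y=0}^{L-1}e(y\omega). \tag{10}
$$

*Choice of the signs.* The signs serve to suppress the side lobes of $D$. For any vectors $\mathbf v_x$ of length at most one, they can be chosen so that

$$
\Big|\sum_{x\in I}s_x\,e(x\theta_1)\,\mathbf v_x\Big|\le C_0|I|^{3/4} \tag{11}
$$

for all intervals $I$ and all $\theta_1$, with an absolute constant $C_0$.

We prove this by using the random-sign argument of Salem and Zygmund [15] at successive scales. We need Hoeffding's inequality in Hilbert space [16]: a sum of $j$ vectors of length at most $T$, with independent random signs, exceeds $\zeta T\sqrt j$ in length with probability at most $2e^{-\zeta^2/2}$.

Extend $\mathbf v_x$ by zeros. Put $\lambda_k=2^{2^k}$ and call the aligned intervals of length $\lambda_k$ the $k$-blocks. Suppose that the sums over all subintervals of $k$-blocks are bounded by $T_k$, starting from $T_0=2$.

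A $(k+1)$-block consists of $\lambda_k$ $k$-blocks. Multiply each of these by a random sign, which preserves all the earlier bounds. There are at most $\lambda_k^2$ runs of consecutive $k$-blocks. It suffices to test $\lambda_k^4$ equally spaced values of $\theta_1$, because between them the length of a sum changes by at most $2\pi$.

The union bound now gives signs for which every run of $j$ blocks has a sum of length $O(T_k\sqrt{j\ln\lambda_k})$. A subinterval $I$ of a $(k+1)$-block is such a run together with two end pieces. Its sum is therefore bounded by

$$
T_k\left[2+O\!\left(\sqrt{|I|\,\lambda_k^{-1}\ln\lambda_k}\right)\right]. \tag{12}
$$

We may thus take $T_{k+1}=O(T_k\sqrt{\lambda_k\ln\lambda_k})$, which gives $T_k\le2^{O(k^2+1)}\sqrt{\lambda_k}=O(\lambda_k^{5/8})$. An interval with $\lambda_k\le|I|<\lambda_{k+1}$ meets at most two $(k+1)$-blocks, so (12) implies (11). From now on the signs are those obtained for $\mathbf v_x=\mathbf e_{c(x)}$.

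*Flatness of the far field.* Put $d(x)=L\|\theta_2-x/L\|_{\mathbb T}$ and split $\mathbf U=\mathbf U^0+\mathbf U^1$, where $\mathbf U^0$ contains the columns with $d(x)<q$. By (9), these columns belong to different classes. Since $\sum_x|D(\theta_2-x/L)|^2=1$ and $|D(\theta_2-x/L)|\le1/[2d(x)]$, we have

$$
1-1/q\le|\mathbf U^0|^2\le1 . \tag{13}
$$

For the other columns we use

$$
D(\theta_2-x/L)=\frac{1-e(L\theta_2)}{L\,[1-e(\theta_2-x/L)]}.
$$

For $d_0=q,2q,4q,\dots$, the range $d_0\le d(x)<2d_0$ consists of at most four intervals of length at most $d_0$. On each of them this factor is at most $1/(2d_0)$ in modulus, and its successive differences are at most $1/d_0^2$. Summation by parts with (11) bounds the contribution of the range by $6C_0d_0^{-1/4}$. Summing over $d_0$ gives

$$
|\mathbf U^1(\theta)|\le C_1q^{-1/4} \tag{14}
$$

for all $\theta$, with an absolute constant $C_1$.

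*Response to translations.* Let $b$ be any field on the sheet, and let $B_c$ be the Fourier series of its part in class $c$. Consider

$$
\Psi=\sum_c\bar U_cB_c=\sum_{t\in\mathbb Z^2}\Psi_t\,e(t\cdot\theta).
$$

The coefficient $\Psi_t$ is the overlap, taken within each class, of $b$ with the carrier translated by $t$.

Split $\Psi=\Psi^0+\Psi^1$ as above. Equations (13) and (14) give $\|\Psi^0\|\le\|b\|$ and $\|\Psi^1\|\le C_1q^{-1/4}\|b\|$.

Write $\Psi^0=\sum_{t_1}\psi_{t_1}(\theta_2)\,e(t_1\theta_1)$ and fix $t_1\ne0$. The function $\psi_{t_1}$ vanishes at $\theta_2$ unless some column $x$ with $d(x)<q$ is in the same class as $x+t_1$. In that case (9) gives

$$
\left\|2t_1\theta_2+\frac{t_1^2}{L}\right\|_{\mathbb T}<\frac1p+\frac{2|t_1|q}{L}<\frac{2q+1}{p}. \tag{15}
$$

The set $E$ of such $\theta_2$ has measure $|E|\le2(2q+1)/p$ and period $1/(2|t_1|)$.

Decompose $\psi_{t_1}$ into orthogonal parts according to the residue of the frequency $t_2$ modulo $2|t_1|$. Each part is a combination of translates of $\psi_{t_1}$ by multiples of the period, so it is also supported in $E$. By the Cauchy–Schwarz inequality, each of its Fourier coefficients is at most $|E|^{1/2}$ times its norm.

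The range $|t_2|\le2|t_1|$ contains at most three frequencies of each residue. It therefore carries at most $3|E|\,\|\psi_{t_1}\|^2$ of the squared norm.

Given $\eta>0$, choose first $q$ and then $p$ large enough. Summing over $t_1$ and using (13) and (14), we obtain for every $L$

$$
\big|\,|\mathbf U(\theta)|-1\,\big|\le\eta,\qquad 
\sum_{t\ne0,\ |t_2|\le2|t_1|}|\Psi_t|^2\le\eta^2\|b\|^2 . \tag{16}
$$

Apart from $t=0$, the overlaps are thus concentrated in the cone $|t_1|<|t_2|/2$ around the direction of the columns.

## V. Pixellised source: interleaved sheets

We now superpose $R\ge16$ sheets whose cones are disjoint. The use of shears and disjoint cones is borrowed from the expander graphs of Margulis and of Gabber and Galil [17]. Expanders were used for phase retrieval, in a different way, in Ref. [13].

*The array.* Put $\eta=R^{-1/2}$ and $L=\lfloor\sqrt{N/R}\rfloor$. For $g=1,\dots,R$, place the pixel $(x,y)$ of sheet $g$ in the cell $u=(x+gy,\,y)$, with the phase (8). The remaining $N'<R(2L+1)$ pixels form one more class. They lie in the cells $(x,0)$, $0\le x<N'$, and have signs satisfying (11) with $\mathbf v_x=1$.

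Classes of different sheets count as different, so there are $K=2qp^2R+1$ classes, some possibly empty. Number them $j=0,\dots,K-1$. Take an integer $h\ge2$, put $r=h^K$, and let the pixel of class $j$ in cell $u$ occupy the site

$$
m=(ru_1+h^j,\ u_2). \tag{17}
$$

These sites are distinct and lie in a rectangle of at most $3rN$ sites.

Let $A_j(\vartheta)$ and $B_j(\vartheta)$ be the Fourier series, in the cell index $u$, of the parts of $\alpha$ and $b$ in class $j$. Collect them into vectors $\mathbf A$ and $\mathbf B$, so that $\int|\mathbf B|^2d\vartheta=\|b\|^2$.

For a class $c$ of sheet $g$ we have $A_j=LN^{-1/2}U_c(\vartheta_1,\vartheta_2+g\vartheta_1)$. For the additional class, (11) gives $\sup|A_j|\le C_0N'^{3/4}N^{-1/2}$, which tends to zero as $N\to\infty$. With $\mu=2\eta$ and $N$ large, Eq. (16) therefore gives

$$
|A_j(\vartheta)|\le\mu,\qquad \big|\,|\mathbf A(\vartheta)|-1\,\big|\le\mu\qquad\text{for all }\vartheta. \tag{18}
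$$

Next consider $\Phi=\sum_j\bar A_jB_j$ for $b\in\mathcal H$. Its mean is $\langle\alpha,b\rangle=0$, so only the nonzero frequencies need to be bounded. The shear takes the cone of sheet $g$ to $|t_1-gt_2|<|t_2|/2$. These cones are disjoint, so the parts inside them are mutually orthogonal. The parts outside them are bounded by (16).

If $b^{(g)}$ is the part of $b$ on sheet $g$, we obtain for large $N$

$$
\|\Phi\|\le\frac1{\sqrt R}\Big[(1+\eta)\|b\|+\eta\sum_g\|b^{(g)}\|\Big]+o(1)\|b\|\le2\mu\|b\|. \tag{19}
$$

Here $\sum_g\|b^{(g)}\|\le\sqrt R\,\|b\|$, and the term $o(1)$ comes from the additional class.

*Averaging over the diffraction orders of the cells.* Put $\theta=((\vartheta_1+k)/r,\ \vartheta_2)$ with $k=0,\dots,r-1$. Then

$$
A(\theta)=\sum_jz_j\,e(h^j\vartheta_1/r)\,A_j(\vartheta),\qquad z_j=e(h^jk/r), \tag{20}
$$

and likewise for $B$. The factors $e(h^j\vartheta_1/r)$ change none of $|A_j|$, $|B_j|$ and $\Phi$, so we absorb them into $A_j$ and $B_j$.

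For integers with $0<\max_j|n_j|<h$, the number $\sum_jn_jh^j$ is nonzero and smaller than $r$ in modulus. Hence $\prod_jz_j^{n_j}$ averages to zero over $k$. By Weyl's criterion, the $z_j$ converge in distribution to independent uniform phases as $h\to\infty$.

For $\tau>0$, the integrand of (5) is continuous in $(z,\mathbf A,\mathbf B)$ and quadratic in $\mathbf B$. Its average over $k$ therefore converges uniformly on the compact set $|\mathbf A|\le2$, $|\mathbf B|=1$. We may thus use independent phases, with an error of at most $\epsilon_h|\mathbf B|^2$. The number $\epsilon_h$ depends only on $h$, $K$ and $\tau$, and tends to zero as $h\to\infty$.

Denote the average over independent phases by $\mathbb E$, and put $Z=\sum_jA_jz_j$ and $Y=\sum_jB_jz_j$. The integrand is

$$
|Y|^2-\frac{\tau|Y|^2}{|Z|^2+\tau}+\operatorname{Re}\left[F(Z)Y^2\right],\qquad F(Z)=\frac{\bar Z^2}{|Z|^2+\tau}. \tag{21}
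$$

The first term averages to $|\mathbf B|^2$. In what follows, $C_\tau$ and $O_\tau$ involve constants that depend only on $\tau$.

To estimate the second term, we first bound $\mathbb E\,\tau^2/(|Z|^2+\tau)^2$. Following Lindeberg, replace the $z_j$ one at a time by standard circular Gaussian variables. The moments agree up to second order, so by Taylor's formula and (18) the total change is at most $C_\tau\sum_j|A_j|^3=O_\tau(\mu)$.

After the replacement, $|Z|^2$ is exponentially distributed with density at most $4$. The average is then at most $4\int_0^\infty\tau^2(x+\tau)^{-2}dx=4\tau$. Since $\mathbb E|Y|^4\le2|\mathbf B|^4$, the Cauchy–Schwarz inequality gives

$$
\mathbb E\,\frac{\tau|Y|^2}{|Z|^2+\tau}\le\sqrt{8\tau+C_\tau\mu}\;|\mathbf B|^2 . \tag{22}
$$

For the third term of (21) we use Stokes' formula. For smooth $f$, the mean of $zf(az)$ over the unit circle equals $\bar a$ times the mean of $(\bar\partial f)(az)$ over the unit disc. Applying this in two different variables $z_j$ and $z_l$ gives

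$$
\mathbb E\,F(Z)z_jz_l=\bar A_j\bar A_l\;\mathbb E\,\bar\partial^2F(Z')=\bar A_j\bar A_l\left[\mathbb E\,\bar\partial^2F(Z)+O_\tau(\mu)\right].
$$

Here $Z'$ is $Z$ with these two variables drawn from the disc. The last step uses $|Z'-Z|\le4\mu$ and the boundedness of the derivatives of $F$.

For $j=l$, Taylor's formula gives $\mathbb E\,F(Z)z_j^2=O_\tau(|A_j|^2)$, because the terms of order zero and one in $A_jz_j$ average to zero. We sum over $j$ and $l$, using $\sum_j|A_jB_j|\le|\mathbf A||\mathbf B|$, and find

$$
\left|\mathbb E\,F(Z)Y^2\right|\le C_\tau\left(|\Phi|^2+\mu|\mathbf B|^2\right). \tag{23}
$$

Integrating (21)–(23) over $\vartheta$ and using (19), we obtain

$$
\mathcal E_\tau(b)\ge\left(1-\sqrt{8\tau}-C_\tau\sqrt\mu-\epsilon_h\right)\|b\|^2 .
$$

Given $\varepsilon'\in(0,1/2)$, choose $\tau$, then $R$, then $q$ and $p$, and finally $h$. None of these choices depends on $N$. For all sufficiently large $N$ we then have

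$$
\mathcal E_\tau(b)\ge(1-\varepsilon')\|b\|^2\qquad\text{for all }b\in\mathcal H. \tag{24}
$$

## VI. Direct detection of both quadratures in one beam (finite camera and finite brightness)

*The weights.* Let $P_0$ project onto $\mathcal H$. For $b\in\mathcal H$ define

$$
v_b=\frac{2\operatorname{Re}\bar AB}{|A|^2+\tau},\qquad Mb=P_0(v_bA). \tag{25}
$$

The map $M$ is real-linear and symmetric for the scalar product $\operatorname{Re}\langle\cdot,\cdot\rangle$, and its quadratic form is $\mathcal E_\tau$. So $1-\varepsilon'\le M\le2$ by (24). Directly from (25),

$$
\|v_bA\|^2\le2\mathcal E_\tau(b),\qquad \|v_b\|\le\tau^{-1/2}\|b\| .
$$

For $b'=M^{-1}b$ it follows that $P_0(v_{b'}A)=b$ and

$$
\|v_{b'}A\|^2\le2\operatorname{Re}\langle b,M^{-1}b\rangle\le\frac{2\|b\|^2}{1-\varepsilon'} . \tag{26}
$$

*The camera.* Let the rectangle containing $S$ have sides $W_1$ and $W_2$, with a corner at the origin. For an integer $\Lambda$, divide the square of $\theta$ into bins with sides $1/(\Lambda W_1)$ and $1/(\Lambda W_2)$. A bin collects all points of the focal plane with these values of $\theta$. There are at most $3r\Lambda^2N$ bins.

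Equations (18) and (20) give $\sup|A|\le2\sqrt K$. Bernstein's inequality then gives $\sup|\partial_iA|\le4\pi W_i\sqrt K$ and $\|\partial_iB\|\le2\pi W_i\|b\|$. We also have $|\partial_iv_b|\le C_\tau(|\partial_iB|+|B||\partial_iA|)$.

Let $\tilde v_b$ be the average of $v_b$ over each bin. The Poincaré inequality on the bins yields

$$
\|(\tilde v_b-v_b)A\|\le\xi\|b\|,\qquad \xi=C_\tau K/\Lambda . \tag{27}
$$

So the map $\tilde Mb=P_0(\tilde v_bA)$ differs from $M$ by at most $\xi$. For $\xi\le1/4$ it is invertible, and $\|\tilde M^{-1}-M^{-1}\|\le8\xi$. The final weights are

$$
w_b=\tilde v_{b''}-\int\tilde v_{b''}|A|^2d\theta,\qquad b''=\tilde M^{-1}b . \tag{28}
$$

Subtracting the constant removes the component of $\tilde v_{b''}A$ along $A$ and cannot increase its norm. Hence $P(w_bA)=b$. For unit $b$, Eqs. (26) and (27) give

$$
\Delta(b)\le\frac{2}{1-\varepsilon'}-1+O(\xi),\qquad \|w_b\|\le C_\tau . \tag{29}
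$$

For small $\varepsilon'$ and large $\Lambda$ the first bound is at most $1+\varepsilon$. Equation (6) then gives $\Delta(b)\ge(1+\varepsilon)^{-1}$.

*The quadratic term.* It remains to control $\hat G$ in (3). For any state vector $\psi$, Duhamel's formula gives

$$
\left\|\left(e^{i\hat O[w]}-e^{i\hat X(wA)}\right)\psi\right\|\le\frac1{\sqrt{nN}}\sup_{0\le s\le1}\left\|\hat G[w]\,e^{is\hat X(wA)}\psi\right\| .
$$

The operator $\hat G[w]$ is dominated by $\sup|w|$ times the photon number of the fluctuations, so the supremum is finite for vectors with finitely many photons. These vectors are dense. The left side therefore tends to zero for every $\psi$ as $n\to\infty$.

For a centred Gaussian state we can bound the correction at finite $n$. Suppose that every mode of the fluctuations contains at most $\nu$ photons on average. The matrices $\Gamma_{mm'}=\langle\delta\hat a_{m'}^\dagger\delta\hat a_m\rangle$ and $\Xi_{mm'}=\langle\delta\hat a_m\delta\hat a_{m'}\rangle$ are supported in $S$. They satisfy $\|\Gamma\|\le\nu$ and, by the Cauchy–Schwarz inequality, $\|\Xi\|^2\le\nu(\nu+1)$.

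By Wick's theorem, $\hat G$ is uncorrelated with $\hat X$. Regarding $w$ as a matrix on the sites, we have $\operatorname{tr}(Pw^2P)=N\|w\|^2$, and so

$$
\operatorname{Var}\hat G[w]=\operatorname{tr}[w\Gamma w(1+\Gamma)]+\operatorname{tr}[w\,\Xi\,w^T\Xi^\dagger]\le2\nu(\nu+1)N\|w\|^2 . \tag{30}
$$

The factor $N$ cancels against the normalisation in (3).

*The result.* We have proved the following. For every $\varepsilon>0$ there is a constant $C$ such that, for every $N\ge C$, the PS of Sec. V fits in a rectangle of at most $CN$ sites and is read out with at most $CN$ bins. The commuting observables $\hat O_b=\hat O[w_b]$ depend real-linearly on $b\in\mathcal H$ and select $\hat X(b)$, with

$$
\frac{\|b\|^2}{1+\varepsilon}\le\Delta(b)\le(1+\varepsilon)\|b\|^2 . \tag{31}
$$

For every fixed state of the fluctuations,

$$
\lim_{n\to\infty}\big\langle e^{i\hat O_b}\big\rangle=\big\langle e^{i\hat X(b)}\big\rangle\,e^{-\Delta(b)/2}. \tag{32}
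$$

For every $n$ and every centred Gaussian state with at most $\nu$ photons per mode,

$$
0\le\operatorname{Var}\hat O_b-\operatorname{Var}\hat X(b)-\Delta(b)\le\frac{C\,\nu(\nu+1)}{n}\,\|b\|^2 . \tag{33}
$$

By (6), the noise (31) is optimal up to the factor $1+\varepsilon$. The linear growth of the resources is also optimal, since the pixels need $N$ sites and the $2N-2$ quadratures need at least as many bins.

Equation (32) determines the characteristic function, and hence the complete quantum state, of the modes in $\mathcal H$. If classical Gaussian noise is added to bring $\Delta(b)$ up to $(1+\varepsilon)\|b\|^2$, the limiting data are exactly those of $N-1$ heterodyne receivers of efficiency $(1+\varepsilon/2)^{-1}$.

Entanglement can be tested between modes chosen after the images have been recorded. For orthonormal $b_1,b_2\in\mathcal H$, put $b_\pm=(b_1\pm b_2)/\sqrt2$. Separable states obey $\operatorname{Var}\hat X(b_-)+\operatorname{Var}\hat X(ib_+)\ge2$ [18]. By (33), the inequality

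$$
\operatorname{Var}\hat O_{b_-}+\operatorname{Var}\hat O_{ib_+}<2+\Delta(b_-)+\Delta(ib_+) \tag{34}
$$

therefore certifies the entanglement of a Gaussian state at any brightness.

## VII. Conclusion

Far-field detection of the symmetric arrays of Ref. [1] gives half of the quadratures of a beam. We have shown that a different arrangement of equally bright pixels gives all of them, except the global phase, from one image of one beam. The empty sites supply the vacuum input of a heterodyne receiver. The added noise is arbitrarily close to the quantum limit in every mode, and the pixels need not be independent or in a Gaussian state.

The area and the number of bins per pixel stay bounded as the array grows, as does the required brightness for Gaussian states. The positions and mean phases of the pixels must be prescribed, and we have assumed ideal detectors. The constant $C$ given by our proof is very large, mainly because of the offsets (17), so the construction establishes the scaling with $N$ and is not yet a practical layout. The three-pixel example shows that small arrays can already come close to the limit. The best dependence of $C$ on $\varepsilon$ remains open.
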